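\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\bb}[1]{{\mathbb{#1}}}
\newcommand{\mf}[1]{{\mathfrak{#1}}}
\newcommand{\mca}[1]{{\mathcal{#1}}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Proj}{Proj}

\title{The Campana--Peternell conjecture for moduli spaces of quiver representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that a smooth projective moduli space of semistable representations of a quiver is rational homogeneous if its tangent bundle is nef. This establishes the Campana--Peternell conjecture for these varieties, in every dimension and for every Picard number. We also determine the Nakajima quiver varieties whose cohomology satisfies Poincar\'e duality.
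\end{abstract}

\section{Introduction}

In \cite{CP1}, Campana and Peternell conjecture that a complex Fano manifold with nef tangent bundle is a rational homogeneous space. A smooth projective variety $X$ is called \emph{convex} if $H^{1}(\bb{P}^{1},f^{\ast}T_{X})=0$ for every morphism $f:\bb{P}^{1}\to X$. Nefness of $T_{X}$ implies convexity, and a stronger question asks whether every convex rationally connected variety is homogeneous (see \cite{P}). We treat both problems for moduli spaces of quiver representations.

We begin with what is known. In low dimension, the conjecture was settled by Campana--Peternell, Mok, Hwang, Watanabe, and Kanemitsu.

\begin{thm}[\cite{CP1},\cite{CP2},\cite{Mo},\cite{Hw},\cite{W},\cite{Kan}]\label{Five}
A Fano manifold of dimension at most $5$ with nef tangent bundle is rational homogeneous.
\end{thm}

In arbitrary dimension, it holds for toric varieties \cite{FS}, for horospherical varieties \cite{L}, for complete intersections \cite{P}, and for manifolds all of whose elementary contractions are $\bb{P}^{1}$-fibrations \cite{OSWW}. See \cite{MOSWW} for a survey.

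We work over $\bb{C}$. Let $Q$ be a finite quiver with vertex set $I$, and let $e_{i}$ $(i\in I)$ be the standard basis of $\bb{Z}^{I}$. We set
$$\langle\beta,\gamma\rangle=\sum_{i\in I}\beta_{i}\gamma_{i}-\sum_{a:i\to j}\beta_{i}\gamma_{j},\qquad(\beta,\gamma)=\langle\beta,\gamma\rangle+\langle\gamma,\beta\rangle.$$
For $0\neq\alpha\in\bb{N}^{I}$, the group $\GL(\alpha)=\prod_{i}\GL_{\alpha_{i}}$ acts on
$$R=R(Q,\alpha)=\bigoplus_{a:i\to j}\Hom(\bb{C}^{\alpha_{i}},\bb{C}^{\alpha_{j}})$$
through $G=\GL(\alpha)/\bb{G}_{m}$. Let $\theta:\bb{Z}^{I}\to\bb{Z}$ be a linear form with $\theta(\alpha)=0$. We write $\bb{C}[R]_{\theta}$ for the space of semi-invariants of weight $\theta$, that is, of polynomials with $f(g^{-1}x)=\prod_{i}\det(g_{i})^{\theta(e_{i})}f(x)$. A representation of dimension $\alpha$ is $\theta$-semistable (resp.\ $\theta$-stable) if $\theta(\dim N)\leq0$ (resp.\ $<0$) for every nonzero proper subrepresentation $N$. Such representations form open subsets $R^{ss}\supset R^{s}$ of $R$. By King \cite{Ki}, the moduli space
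$$X(Q,\alpha,\theta)=\Proj\bigoplus_{m\geq0}\bb{C}[R]_{m\theta}$$
is a good quotient of $R^{ss}$. If it is nonempty, then it is normal and unirational, and it is projective exactly when the support of $\alpha$ contains no oriented cycle. It is smooth if $R^{ss}=R^{s}$.

These spaces include the flag varieties of type A. They also include the Kronecker moduli spaces, which give Fano manifolds of Picard number one, and the moduli spaces of ordered points in a projective space, which typically have no nonzero vector field (see \cite{FRS} for Fano examples). To our knowledge, the conjecture has not been proved before for this class.

Our method is to compare the cotangent bundle of the moduli space with a Nakajima quiver variety \cite{N}. Suppose that $Q$ has no loops. We regard $T^{\ast}R$ as the space of representations of the doubled quiver, and write $\mu$ for the moment map of $G$. The quiver variety is
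$$\mf{M}(\alpha,\theta)=\mu^{-1}(0)/\!\!/_{\theta}G.$$
The framed quiver varieties are the cases where $\alpha_{i}=1$ for some $i$ (\cite{CB}). We call $\theta$ \emph{generic} if $\theta(\beta)\neq0$ for every $0<\beta<\alpha$ not proportional to $\alpha$. Let $\mf{g}$ be the Kac--Moody algebra with Cartan matrix $((e_{i},e_{j}))_{i,j}$, and set $\mult\beta=\dim\mf{g}_{\beta}$. Below, flag varieties may be partial, and a point counts as a flag variety.

\begin{thm}\label{QuivThm}
Let $Q$ have no loops, let $\alpha$ be an indivisible positive root, and let $\theta$ be generic. The following are equivalent.
\begin{enumerate}[(a)]
\item $\mult\alpha=1$.
\item The ring $H^{\ast}(\mf{M}(\alpha,\theta),\bb{C})$ satisfies Poincar\'e duality.
\item $\mf{M}(\alpha,\theta)\cong T^{\ast}Y$ for a smooth projective variety $Y$.
\item $\mf{M}(\alpha,\theta)\cong T^{\ast}Y$ for a product $Y$ of flag varieties of type A.
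\end{enumerate}
\end{thm}

In this setting, the cotangent bundle of $X=X(Q,\alpha,\theta)$ is open in $\mf{M}(\alpha,\theta)$, and $X$ is one component of the fixed locus of a $\bb{G}_{m}$-action. We show that, for a well chosen presentation of $X$, the existence of a second fixed component forces a rational curve in $X$ on which $T_{X}$ is not nef. This leads to our main result.

\begin{thm}\label{MainThm}
Assume that $X=X(Q,\alpha,\theta)$ is nonempty, smooth, and projective.
\begin{enumerate}[(1)]
\item If $T_{X}$ is nef, then $X$ is rational homogeneous.
\item If $R^{ss}=R^{s}$ and $X$ is convex, then $X$ is a product of flag varieties of type A.
\end{enumerate}
\end{thm}

Section 2 contains the proofs of Theorem \ref{QuivThm} and Theorem \ref{MainThm}(2). Appendix A deals with strictly semistable representations and proves (1). Appendix B gives a consequence for Coulomb branches. We make no claim about general Fano manifolds. A natural next case would be that of smooth projective quotients of arbitrary representations of reductive groups, where the root system used here is not available.

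\section{Moduli of quiver representations}

\subsection{Results of Kac, Hua, and Crawley-Boevey--Van den Bergh}

In this subsection and the next, $Q$ has no loops. Let $W=\langle s_{i}\rangle$ be the Weyl group of $\mf{g}$. We say that $0\neq\alpha\in\bb{N}^{I}$ is \emph{fundamental} if its support is connected and $(\alpha,e_{i})\leq0$ for all $i$. Every positive imaginary root is $W$-conjugate to a fundamental vector (\cite[Theorem 5.4]{K2}). By \cite{K1}, the dimension vectors of indecomposable representations are the positive roots, and the number of isomorphism classes of absolutely indecomposable representations of dimension $\alpha$ over $\bb{F}_{q}$ is a polynomial $A_{\alpha}(q)$. For a positive root $\alpha$, this polynomial is monic of degree $1-\langle\alpha,\alpha\rangle$ and depends only on the $W$-orbit of $\alpha$.

\begin{thm}[\cite{CV}]\label{CV}
Let $\alpha$ be an indivisible positive root, let $\theta$ be generic, and put $p=1-\langle\alpha,\alpha\rangle$. Then $\mf{M}=\mf{M}(\alpha,\theta)$ is smooth of dimension $2p$, its cohomology lies in even degrees $\leq2p$, and
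$$A_{\alpha}(q)=\sum_{j=0}^{p}\dim H^{2j}(\mf{M},\bb{C})\,q^{p-j},\qquad A_{\alpha}(0)=\mult\alpha.$$
In particular, $\mf{M}$ is connected.
\end{thm}

For $\beta\in\bb{N}^{I}$, we set $\varphi_{\beta}=\prod_{i}\prod_{j=1}^{\beta_{i}}(1-q^{-j})$. Consider the series
$$P=\sum_{\beta^{1}\geq\beta^{2}\geq\cdots}\ \prod_{k\geq1}\frac{q^{-\langle\beta^{k},\beta^{k}\rangle}}{\varphi_{\beta^{k}-\beta^{k+1}}}\,z^{\beta^{k}},$$
where the sum is over the weakly decreasing sequences in $\bb{N}^{I}$ which are eventually zero. Hua's formula expresses $A_{\alpha}$ through the plethystic logarithm of $P$. For indivisible $\alpha$ it reads as follows.

\begin{thm}[\cite{Hu}]\label{Hua}
If $\alpha$ is indivisible, then $A_{\alpha}(q)$ is the coefficient of $z^{\alpha}$ in $(q-1)\log P$.
\end{thm}

The next lemma is a form of an inequality of Kac. We include its short proof.

\begin{lem}\label{Kac}
Let $\alpha$ be fundamental and indivisible. Then $(\beta,\alpha-\beta)\leq-1$ for every $0<\beta<\alpha$.
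\end{lem}

\begin{proof}
We may replace $Q$ by the support of $\alpha$. With $t_{i}=\beta_{i}/\alpha_{i}\in[0,1]$, we have
$$(\beta,\alpha-\beta)=\sum_{i}(\alpha,e_{i})\,\alpha_{i}t_{i}(1-t_{i})-\sum_{a:i\to j}\alpha_{i}\alpha_{j}(t_{i}-t_{j})^{2}.$$
The first sum is nonpositive. The $t_{i}$ are not all equal, because $\alpha$ is indivisible. Since $Q$ is connected, the second sum is positive.
\end{proof}

For framed quiver varieties, the following bound is a consequence of the Kirwan surjectivity theorem of McGerty and Nevins \cite{MN}. We need it for all indivisible roots.

\begin{lem}\label{b2}
Let $\alpha$ be an indivisible positive imaginary root and let $\theta$ be generic. Then $\dim H^{2}(\mf{M}(\alpha,\theta),\bb{C})\leq|I|-1$.
\end{lem}

\begin{proof}
By Theorem \ref{CV}, we must bound the coefficient of $q^{p-1}$ in $A_{\alpha}(q)$. Hence we may assume that $\alpha$ is fundamental. Let $n\leq|I|$ be the size of its support. Expand $\log P=\sum_{s\geq1}(-1)^{s-1}(P-1)^{s}/s$. Each term of the coefficient of $z^{\alpha}$ comes from an $s$-tuple of nonzero decreasing sequences. Let $\gamma^{1},\ldots,\gamma^{r}$ be the list of all nonzero members of these sequences, so that $\sum_{j}\gamma^{j}=\alpha$. The term has the form
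$$\frac{(-1)^{s-1}}{s}\,q^{-\langle\alpha,\alpha\rangle-d}\bigl(1+O(q^{-1})\bigr),\qquad d=-\frac{1}{2}\sum_{j=1}^{r}(\gamma^{j},\alpha-\gamma^{j})\in\bb{Z}.$$

There is one term with $r=1$, namely $q^{-\langle\alpha,\alpha\rangle}/\varphi_{\alpha}=q^{-\langle\alpha,\alpha\rangle}(1+nq^{-1}+O(q^{-2}))$. For $r\geq2$, Lemma \ref{Kac} gives $d\geq r/2$. Thus $d\geq1$, and $d=1$ is possible only for $r=2$. Fix an unordered decomposition $\alpha=\gamma^{1}+\gamma^{2}$. We have $\gamma^{1}\neq\gamma^{2}$ by indivisibility. This decomposition gives two terms with $s=2$, each with leading coefficient $-1/2$, and at most one term with $s=1$. So its total leading coefficient is nonpositive. By Theorem \ref{Hua},
$$A_{\alpha}(q)=(q-1)\,q^{p-1}\bigl(1+n'q^{-1}+O(q^{-2})\bigr)$$
with $n'\leq n$. The coefficient of $q^{p-1}$ is $n'-1\leq|I|-1$.
\end{proof}

\subsection{Roots of multiplicity one}

We now determine the indivisible fundamental vectors of multiplicity one. The analogous problem for weights of finite-dimensional simple modules was solved by Berenstein and Zelevinsky \cite{BZ}. Let $\Gamma$ be the underlying graph of $Q$, which may have multiple edges.

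\begin{lem}\label{Mono}
Let $\alpha$ be fundamental and indivisible. Then $\mult\beta\leq\mult\alpha$ for every $0<\beta\leq\alpha$.
\end{lem}

\begin{proof}
Suppose $\beta\neq\alpha$. By Lemma \ref{Kac}, there is $i$ with $\beta+e_{i}\leq\alpha$ and $(\beta,e_{i})<0$. The $i$-th copy of $\mf{sl}_{2}$ acts locally finitely on $\mf{g}$, and $\mf{g}_{\beta}$ has negative weight for it. Hence the raising operator embeds $\mf{g}_{\beta}$ into $\mf{g}_{\beta+e_{i}}$. We conclude by induction on the height of $\alpha-\beta$.
\end{proof}

\begin{lem}\label{List}
Suppose that $\Gamma$ contains one of the following labelled graphs as a subgraph, not necessarily full. Let $\beta$ be the vector of labels, extended by zero. Then $\mult\beta\geq2$.
\begin{enumerate}[(i)]
\item $\tilde{A}_{n}$ $(n\geq2)$, $\tilde{D}_{n}$, $\tilde{E}_{6}$, $\tilde{E}_{7}$, or $\tilde{E}_{8}$, labelled by the primitive null root $\delta$.
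\item $1=2-\cdots-2=1$.
\item $1=2-\cdots-2$, with two more vertices labelled $1$, each joined to the last vertex by a simple edge.
\item $2=2-1$.
\item $2\equiv3$.
\end{enumerate}
Here $-$, $=$, and $\equiv$ denote simple, double, and triple edges. In (ii) and (iii), the number of vertices labelled $2$ is any $k\geq1$.
\end{lem}

\begin{proof}
The positive part of $\mf{g}$ is defined by the Serre relations (\cite[Theorem 9.11]{K2}). Therefore it surjects onto the positive part of the Kac--Moody algebra of any generalized Cartan matrix $(a_{ij})$, indexed by a subset of $I$, with $|a_{ij}|\leq|(e_{i},e_{j})|$ for $i\neq j$. It suffices to find such a matrix for which $\beta$ has multiplicity at least $2$.

In (i), the multiplicity of $\delta$ is the number of vertices minus one. In (ii) and (iii), $\beta$ is the primitive null root of $C_{k+1}^{(1)}$ and of $A_{2k+3}^{(2)}$ respectively, and it has multiplicity $k+1$ there. See \cite[Corollaries 7.4 and 8.3]{K2}.

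In (iv) and (v), we take the symmetric matrix of the graph itself. In (iv), the Chevalley generator at the vertex labelled $1$ generates an integrable lowest weight module over $A_{1}^{(1)}$, dual to a basic representation. The weight space at distance $2\delta$ from the lowest weight has dimension $2$ (\cite[\S12.13]{K2}), and it lies in degree $\beta$. In (v), the Serre relations have degrees $(4,1)$ and $(1,4)$. So the root space is the part of degree $(2,3)$ of the free Lie algebra on two generators, which has dimension $2$.
\end{proof}

Let $\alpha$ have full support, and suppose that $\Gamma$ is a tree when the multiplicities of edges are ignored. Cutting $\Gamma$ at every vertex with $\alpha_{i}=1$ divides its edges into subgraphs, which we call \emph{blocks}. There are two kinds. A block of the first kind consists of two adjacent vertices with label $1$ and the edges between them. A block of the second kind consists of a connected component $C$ of the full subgraph on $\{i\mid\alpha_{i}\geq2\}$, together with the edges meeting $C$ and their endpoints. Its vertices outside $C$ have label $1$ and are leaves of the block. We call a block a \emph{chain} if it is a path with vertices $0,1,\ldots,r$, where $\alpha_{0}=1$ and only the edge between $0$ and $1$ may be multiple.

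\begin{prop}\label{Blocks}
Let $\alpha$ be fundamental and indivisible, with full support and $\mult\alpha=1$. Then $\Gamma$ is a tree when multiplicities are ignored. Every block is a chain, and every block of the second kind has a multiple edge.
\end{prop}

\begin{proof}
By Lemma \ref{Mono}, no vector $\beta\leq\alpha$ occurs in Lemma \ref{List}. The case $\tilde{A}_{n}$ of (i) shows that $\Gamma$ is a tree.

Suppose that both ends of a multiple edge have label $\geq2$. By (iv) and connectedness, $\Gamma$ has only these two vertices. The two labels are different, because $\alpha$ is indivisible. Since $\alpha$ is fundamental, the edge then has multiplicity at least $3$, and we obtain (v). So every multiple edge has an end with label $1$.

A block of the first kind is a chain. Let $B$ be a block of the second kind. Its vertices other than leaves have label $\geq2$, and each of its multiple edges ends in a leaf with label $1$. If $B$ has two multiple edges, then the path through them gives (ii). If $B$ has a multiple edge and a vertex with at least three neighbours, then we obtain (iii). Hence $B$ is a chain if it has a multiple edge.

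It remains to exclude the case where all edges of $B$ are simple. The restriction of $\alpha$ to $B$ is fundamental for $B$. Indeed, a vertex with label $\geq2$ has all its neighbours in $B$, and a vertex with label $1$ has a neighbour in $B$ with label $\geq2$. So $B$ is not a Dynkin diagram. If $B$ has at least four leaves, then it contains some $\tilde{D}_{n}$, and $\delta\leq\alpha$. Thus $B$ is a star with three arms. Let the arms have $l_{1}\leq l_{2}\leq l_{3}$ vertices, counting the centre, and let $a$ be the label of the centre.

Write the labels along the $k$-th arm as $x_{0}=a,x_{1},\ldots,x_{l_{k}-1}$, and put $x_{l_{k}}=0$. The inequalities $2x_{j}\leq x_{j-1}+x_{j+1}$ say that the differences $x_{j-1}-x_{j}$ weakly decrease, and the last difference is at least $1$. Hence $x_{j}\geq l_{k}-j$, and the integer $d_{k}=a-x_{1}$ satisfies $d_{k}\geq a/l_{k}$. The inequality at the centre is $d_{1}+d_{2}+d_{3}\leq a$. Since $B$ is not a Dynkin diagram, there are three cases.
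\begin{itemize}
\item $l_{1}\geq3$. Each arm begins with labels at least $3,2,1$. So $\alpha$ dominates $\delta$ for $\tilde{E}_{6}$.
\item $l_{1}=2$ and $l_{2}\geq4$. The two long arms begin with labels at least $4,3,2,1$. On the short arm, $x_{1}=a-d_{1}\geq d_{2}+d_{3}\geq2$. So $\alpha$ dominates $\delta$ for $\tilde{E}_{7}$.
\item $l_{1}=2$, $l_{2}=3$, and $l_{3}\geq6$. The third arm begins with labels at least $6,5,4,3,2,1$. On the first arm, $x_{1}\geq d_{2}+d_{3}\geq a/3+1\geq3$. On the second, $x_{1}\geq d_{1}+d_{3}\geq a/2+1\geq4$ and $x_{2}\geq2x_{1}-a\geq2$. So $\alpha$ dominates $\delta$ for $\tilde{E}_{8}$.
\end{itemize}
Each case is excluded by (i).
\end{proof}

To pass from roots to varieties, we use the reflection isomorphisms. We quote them from Sekiya and Yamaura. For the framed case, see also \cite{Ma}.

\begin{thm}[\cite{SY}]\label{Refl}
Let $Q$ be connected and not of Dynkin type. If $\theta(e_{i})\neq0$, then $\mf{M}(\alpha,\theta)\cong\mf{M}(s_{i}\alpha,\theta\circ s_{i})$.
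\end{thm}

For indivisible $\alpha$ and generic $\theta$, the variety $\mf{M}(\alpha,\theta)$ depends only on the signs of $\theta(\beta)$ for $0<\beta<\alpha$. We may therefore move $\theta$ off any finite set of hyperplanes of $\{\theta\mid\theta(\alpha)=0\}$. We do this below, so that Theorem \ref{Refl} applies at each step and all the resulting weights are generic.

\begin{proof}[Proof of Theorem \ref{QuivThm}]
The implications (d)$\Rightarrow$(c)$\Rightarrow$(b) are clear. By Theorem \ref{CV}, the top nonzero cohomology group has dimension $\mult\alpha$. This gives (b)$\Rightarrow$(a).

Assume (a). If $\alpha$ is real, then $\mf{M}(\alpha,\theta)$ is a point. If $\alpha$ is imaginary, then its support is connected and not of Dynkin type. By Theorem \ref{Refl} and restriction to the support, we may assume that $\alpha$ is fundamental with full support. Then Proposition \ref{Blocks} applies.

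Let $v$ be a vertex with $\alpha_{v}=1$, and let $\Gamma_{1},\ldots,\Gamma_{s}$ be the branches of $\Gamma$ at $v$, each containing $v$. Since $G\cong\prod_{i\neq v}\GL_{\alpha_{i}}$, the pair $(G,T^{\ast}R)$ is the product of the corresponding pairs for the branches. Hence $\mf{M}(\alpha,\theta)=\prod_{j}\mf{M}(\alpha|_{\Gamma_{j}},\theta_{j})$, where $\theta_{j}$ agrees with $\theta$ away from $v$. Each $\theta_{j}$ is generic, because for $0<\beta<\alpha|_{\Gamma_{j}}$ one of $\beta$ and $\alpha|_{\Gamma_{j}}-\beta$ vanishes at $v$. Repeating this, we write $\mf{M}(\alpha,\theta)$ as a product over the blocks. Every factor is nonempty.

Consider a chain with $m$ edges between $0$ and $1$. If $m=1$, then the block is of the first kind and the factor is a point. Let $m\geq2$. Applying Theorem \ref{Refl} to the finite group $\langle s_{1},\ldots,s_{r}\rangle$, we may assume that $\theta(e_{i})>0$ for $1\leq i\leq r$. This changes $\alpha$ but keeps $\alpha_{0}=1$. We are now in the situation of \cite[\S7]{N}. Put $V_{0}=\bb{C}^{m}$, $V_{i}=\bb{C}^{\alpha_{i}}$ for $1\leq i\leq r$, and $V_{r+1}=0$. Up to signs, a point of $\mu^{-1}(0)$ is a collection of maps $a_{i}:V_{i-1}\to V_{i}$ and $b_{i}:V_{i}\to V_{i-1}$ with $a_{i}b_{i}=b_{i+1}a_{i+1}$ for $1\leq i\leq r$. It is stable if and only if it has no nonzero subrepresentation supported on $\{1,\ldots,r\}$. Since $\bigoplus_{i}\ker b_{i}$ is a subrepresentation, this means that all the $b_{i}$ are injective. The quotient therefore parametrizes the flags $V_{r}\subset\cdots\subset V_{1}\subset\bb{C}^{m}$ together with an endomorphism $b_{1}a_{1}$ of $\bb{C}^{m}$ sending each $V_{i}$ into $V_{i+1}$. This is the cotangent bundle of a flag variety, and (d) follows.
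\end{proof}

\subsection{Semi-invariants}

A variety can be a moduli space for many different quivers, and the associated quiver varieties need not be isomorphic. For example, $\bb{P}^{1}$ arises from every acyclic affine quiver. In this subsection we choose a presentation with no superfluous vertices.

Let $Q$ be acyclic. Let $E$ be a representation of dimension $\varepsilon$ with $\langle\varepsilon,\alpha\rangle=0$. For $V\in R(Q,\alpha)$, let $c^{E}(V)$ be the determinant of
$$\bigoplus_{i}\Hom(E_{i},V_{i})\to\bigoplus_{a:i\to j}\Hom(E_{i},V_{j}),\qquad(\phi_{i})\mapsto(\phi_{j}E_{a}-V_{a}\phi_{i}).$$
This is Schofield's semi-invariant \cite{S1}. It is defined up to a scalar and has weight $\langle\varepsilon,\cdot\rangle$. It is nonzero at $V$ exactly when $V$ belongs to
$$E^{\perp}=\{V\mid\Hom(E,V)=\Ext^{1}(E,V)=0\}.$$
We set $\varepsilon\circ\alpha=\dim\bb{C}[R(Q,\alpha)]_{\langle\varepsilon,\cdot\rangle}$.

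\begin{thm}\label{SI}
Let $Q$ be acyclic.
\begin{enumerate}[(1)]
\item (\cite{DW1},\cite{SV}) The semi-invariants on $R(Q,\alpha)$ are spanned by the $c^{E}$.
\item (\cite{DW1}) We have $\varepsilon\circ\alpha=\dim\bb{C}[R(Q,\varepsilon)]_{-\langle\cdot,\alpha\rangle}$.
\item (\cite{DW2}, the generalized Fulton conjecture) If $\varepsilon\circ\alpha=1$, then $\varepsilon\circ m\alpha=1$ for all $m\geq1$.
\item (\cite{GL},\cite{S1}) If $\End(E)=\bb{C}$ and $\Ext^{1}(E,E)=0$, then $E^{\perp}$ is an exact abelian subcategory closed under extensions. It is equivalent to the category of representations of an acyclic quiver with $|I|-1$ vertices.
\item (\cite{S2}) Every representation of dimension $\gamma+\gamma'$ has a subrepresentation of dimension $\gamma$ if and only if $\Ext^{1}(N,N')=0$ for some $N$ and $N'$ of dimensions $\gamma$ and $\gamma'$.
\end{enumerate}
\end{thm}

We record a well-known consequence of (5).

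\begin{lem}\label{Div}
If there is a $\theta$-semistable representation of dimension $k\beta$, then there is one of dimension $\beta$. In particular, if $R^{ss}=R^{s}\neq\emptyset$, then $\alpha$ is indivisible.
\end{lem}

\begin{proof}
Suppose that no representation of dimension $\beta$ is semistable. Having a subrepresentation of a given dimension is a closed condition, and $R(Q,\beta)$ is irreducible. So there is $\gamma$ with $\theta(\gamma)>0$ such that every representation of dimension $\beta$ has a subrepresentation of dimension $\gamma$. Take $N$ and $N'$ as in Theorem \ref{SI}(5). Applying (5) to $N^{\oplus k}$ and $N'^{\oplus k}$, we see that every representation of dimension $k\beta$ has a subrepresentation of dimension $k\gamma$. This is a contradiction. For the last assertion, note that a direct sum of $k\geq2$ semistable representations is semistable and not stable.
\end{proof}

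Let $\pi:R^{ss}\to X=X(Q,\alpha,\theta)$ be the quotient map. We call a $\GL(\alpha)$-stable prime divisor $D\subset R$ \emph{exceptional} if the closed set $\pi(D\cap R^{ss})$ is empty or has codimension at least two. The next lemma removes such a divisor by passing to a perpendicular category, a technique taken from \cite{S1} and \cite{DW2}.

\begin{lem}\label{Reduce}
Let $Q$ be acyclic, let $\alpha$ have full support, and assume $R^{s}\neq\emptyset$. If there is an exceptional divisor, then $X\cong X(Q',\alpha',\theta')$, where $Q'$ is acyclic with $|I|-1$ vertices and has $\theta'$-stable representations of dimension $\alpha'$. If $\alpha$ is indivisible, then so is $\alpha'$.
\end{lem}

\begin{proof}
Replacing $\theta$ by a multiple, we may assume that $\bigoplus_{m}\bb{C}[R]_{m\theta}$ is generated in degree one and equals $\bigoplus_{m}H^{0}(X,\mca{O}(m))$. Let $D=\{f=0\}$ be exceptional, with $f$ irreducible, and put $Z=\pi(D\cap R^{ss})$. A semi-invariant of weight $m\theta$ on $R\setminus D$ defines a section of $\mca{O}(m)$ on $X\setminus Z$. This section extends to $X$ by normality. Hence
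\begin{align}\label{ext}
\bb{C}[R\setminus D]_{m\theta}=\bb{C}[R]_{m\theta}\qquad(m\geq0).
\end{align}
The polynomial $f$ is a semi-invariant, and the case $m=0$ shows that it spans its weight space. By Theorem \ref{SI}(1), $f$ is a scalar multiple of some $c^{E}$. Choose such an $E$ of minimal total dimension, and put $\varepsilon=\dim E$ and $\tau=-\langle\cdot,\alpha\rangle$. Then $E\neq0$ and $\varepsilon\circ\alpha=1$.

We claim that $E$ is $\tau$-stable. Take $V\in R\setminus D$ and a nonzero proper subrepresentation $E'\subset E$. The group $\Ext^{1}(E',V)$ is a quotient of $\Ext^{1}(E,V)=0$. Hence $\tau(\dim E')=-\dim\Hom(E',V)\leq0$. If equality holds, then the matrix defining $c^{E}$ is block triangular with square diagonal blocks, and $c^{E}=c^{E'}c^{E/E'}$ up to a scalar. Since $f$ is irreducible, this contradicts the minimality of $E$. The claim follows.

By Theorem \ref{SI}(2) and (3), $X(Q,\varepsilon,\tau)$ is a point. So the $\tau$-stable representations of dimension $\varepsilon$ form a single orbit, which is open. Thus $\End(E)=\bb{C}$ and $\Ext^{1}(E,E)=0$. Theorem \ref{SI}(4) gives a quiver $Q'$ and an exact fully faithful functor $\iota$ from its representations onto $E^{\perp}$. The induced map $\iota_{\ast}$ on dimension vectors preserves the Euler forms. It is injective, because the Euler form of an acyclic quiver is nondegenerate. Let $\alpha'$ be the unique vector with $\iota_{\ast}\alpha'=\alpha$, and put $\theta'=\theta\circ\iota_{\ast}$ and $R'=R(Q',\alpha')$. If $\alpha$ is indivisible, then so is $\alpha'$. If $\iota(V')$ is $\theta$-stable, then $V'$ is $\theta'$-stable, so stable representations exist.

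Being exact, $\iota$ is the tensor product with a bimodule which is projective over the path algebra of $Q'$. It therefore induces an embedding $\GL(\alpha')\subset\GL(\alpha)$, along which the character $\theta$ restricts to $\theta'$, and an equivariant morphism $R'\to R$. The resulting morphism
$$\GL(\alpha)\times^{\GL(\alpha')}R'\to R\setminus D$$
is bijective, because $\iota$ is an equivalence onto $E^{\perp}$. Both sides are smooth and irreducible, so it is an isomorphism. Hence $\bb{C}[R']_{m\theta'}=\bb{C}[R\setminus D]_{m\theta}$ for all $m$, and (\ref{ext}) proves the lemma.
\end{proof}

\begin{cor}\label{Good}
Let $X$ be a smooth projective moduli space of quiver representations which contains a stable point. Then $X\cong X(Q,\alpha,\theta)$, where $Q$ is acyclic, $\alpha$ has full support, $\theta$ is generic, $R^{s}\neq\emptyset$, and $R\setminus R^{ss}$ contains no divisor. If the original dimension vector is indivisible, then $\alpha$ can be chosen indivisible.
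\end{cor}

\begin{proof}
Consider the presentations of $X$ with $R^{s}\neq\emptyset$, and with $\alpha$ indivisible if the original vector is so. Choose one with the fewest vertices. Then $\alpha$ has full support and $Q$ is acyclic. By Lemma \ref{Reduce}, there is no exceptional divisor.

Put $\theta_{1}=N\theta+\eta$ with $\eta$ generic and $N\gg0$. Then $\theta_{1}$ is generic, $\theta$-stability implies $\theta_{1}$-stability, and $\theta_{1}$-semistability implies $\theta$-semistability. We obtain a projective birational morphism $\rho:X_{1}=X(Q,\alpha,\theta_{1})\to X$. Suppose that it is not an isomorphism. Since $X$ is smooth, there is a prime divisor $\Delta\subset X_{1}$ such that $\rho(\Delta)$ has codimension at least two. As $X_{1}$ is normal, $\Delta$ is Cartier at its generic point. So its preimage in $R$ has a component of codimension one. The closure of this component is an exceptional divisor for $\theta$, a contradiction.

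Thus $X\cong X_{1}$. This presentation again has the fewest vertices, so it has no exceptional divisor. In particular, its unstable locus contains no divisor.
\end{proof}

\subsection{Proof of Theorem \ref{MainThm}(2)}

By Lemma \ref{Div}, applied to the support of $\alpha$, it is enough to prove the following proposition. The $\bb{G}_{m}$-action in its proof is the one used by Hitchin \cite{Hit} for Higgs bundles and by Nakajima \cite{N} for quiver varieties.

\begin{prop}\label{Indiv}
Let $X=X(Q,\alpha,\theta)$ be smooth, projective, and convex. Assume that $\alpha$ is indivisible and $R^{s}\neq\emptyset$. Then $X$ is a product of flag varieties of type A.
\end{prop}

\begin{proof}
Choose a presentation as in Corollary \ref{Good}. Then $R^{ss}=R^{s}$, the group $G$ acts freely on $R^{s}$, and $X$ has dimension $p=1-\langle\alpha,\alpha\rangle$. We may assume $p\geq1$, so that $\alpha$ is an imaginary root. Put $\mf{M}=\mf{M}(\alpha,\theta)$. It is smooth and connected by Theorem \ref{CV}. The classes of pairs $(x,y)\in\mu^{-1}(0)\subset R\oplus R^{\ast}$ with $x\in R^{s}$ form an open subset $U\cong T^{\ast}X$. We shall prove that $U=\mf{M}$.

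We first show that $\mf{M}\setminus U$ has codimension at least two. Let $d$ be the number of its components of codimension one. Since $X$ is unirational, $H^{1}(U,\bb{C})=H^{1}(X,\bb{C})=0$. Hence we have an exact sequence
$$0\to\bb{C}^{d}\to H^{2}(\mf{M},\bb{C})\to H^{2}(U,\bb{C})=H^{2}(X,\bb{C}).$$
Each character $\sigma$ of $G$ defines a line bundle on $\mf{M}$. Suppose that its class in $H^{2}(X,\bb{C})$ vanishes. Since $H^{1}(X,\mca{O}_{X})=0$, a positive power of the bundle is trivial on $X$. A trivialization is a nowhere vanishing semi-invariant on $R^{s}$. It is constant, because $R\setminus R^{s}$ contains no divisor. So $\sigma$ is trivial. The character group of $G$ has rank $|I|-1$, and therefore
$$\dim H^{2}(\mf{M},\bb{C})\geq d+|I|-1.$$
Lemma \ref{b2} now gives $d=0$.

Let $\bb{G}_{m}$ act on $\mf{M}$ by $t\cdot(x,y)=(x,ty)$. On $U$ this is scalar multiplication in the fibres, with fixed locus $X$. The variety $\mf{M}$ is projective over $\mathrm{Spec}\,\bb{C}[\mu^{-1}(0)]^{G}$. The latter ring is nonnegatively graded by the degree in $y$, and its part of degree zero is $\bb{C}[R]^{G}=\bb{C}$. Hence $\lim_{t\to0}t\cdot m$ exists for every $m\in\mf{M}$. As $U$ is open and $\bb{G}_{m}$-stable, this limit lies in $X$ if and only if $m\in U$.

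Suppose that $U\neq\mf{M}$. Then there are fixed points outside $X$. Choose an equivariant locally closed embedding of $\mf{M}$ into the projective space of lines in a representation of $\bb{G}_{m}$. For a fixed point $z$, let $h(z)$ be the weight of the corresponding line. If $m$ is not fixed and both of its limits exist in $\mf{M}$, then
\begin{align}\label{h}
h\bigl(\lim_{t\to0}t\cdot m\bigr)<h\bigl(\lim_{t\to\infty}t\cdot m\bigr).
\end{align}
Among the fixed points outside $X$, choose $z$ with $h(z)$ minimal. Let $F$ be the fixed component containing $z$, and let $T^{-}\subset T_{z}\mf{M}$ be the sum of the negative weight spaces. By Bia{\l}ynicki-Birula \cite{BB}, the set $\{m\mid\lim_{t\to0}t\cdot m\in F\}$ has codimension $\dim T^{-}$, and
$$S=\{m\in\mf{M}\mid\lim_{t\to\infty}t\cdot m=z\}$$
is equivariantly isomorphic to $T^{-}$. The first set lies in $\mf{M}\setminus U$, so $\dim T^{-}\geq2$. By (\ref{h}) and the choice of $z$, every point of $S\setminus\{z\}$ tends to $X$ as $t\to0$. Hence $S\setminus\{z\}\subset T^{\ast}X\setminus X$.

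Take linearly independent weight vectors $w_{1},w_{2}\in T^{-}\cong S$, of weights $-a$ and $-b$. The formula $\phi(u,v)=u^{a}w_{1}+v^{b}w_{2}$ defines a morphism
$$\phi:\bb{C}^{2}\setminus\{0\}\to T^{\ast}X\setminus X\qquad\mbox{with}\qquad\phi(tu,tv)=t^{-1}\cdot\phi(u,v).$$
Its composite with the projection to $X$ is invariant under scaling, and so descends to a morphism $f:\bb{P}^{1}\to X$. Being homogeneous of degree $-1$, $\phi$ is a nonzero section of $f^{\ast}T^{\ast}_{X}\otimes\mca{O}(-1)$. Thus $f^{\ast}T_{X}$ has a summand of degree $\leq-1$. Its pullback by a double cover of $\bb{P}^{1}$ has a summand of degree $\leq-2$, which contradicts convexity.

We have shown that $\mf{M}=T^{\ast}X$. By Theorem \ref{QuivThm}, $T^{\ast}X\cong T^{\ast}Y$ for a product $Y$ of flag varieties of type A. Since $T_{Y}$ is globally generated, $T^{\ast}Y$ is a closed subvariety of $Y\times H^{0}(Y,T_{Y})^{\ast}$. The projective variety $X\subset T^{\ast}Y$ maps to a point in the second factor, so it embeds into $Y$. Both $X$ and $Y$ have dimension $p$, and therefore $X\cong Y$.
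\end{proof}

\appendix

\section{Strictly semistable representations}

Here we prove Theorem \ref{MainThm}(1). We need three more facts about $X=X(Q,\alpha,\theta)$.

\begin{thm}\label{SS}
Let $Q$ be acyclic and $X\neq\emptyset$.
\begin{enumerate}[(1)]
\item (\cite{DW2},\cite{CK}) There is an isomorphism $X\cong\prod_{j}S^{c_{j}}X(Q,\alpha^{j},\theta)$, where $\alpha=\sum_{j}c_{j}\alpha^{j}$ and each $\alpha^{j}$ is the dimension of a $\theta$-stable representation. Here $S^{c}$ denotes the symmetric product.
\item (\cite{AL}) Let $V$ be $\theta$-stable with $k\dim V=\alpha$, and put $g=\dim\Ext^{1}(V,V)$. Then $X$ at $V^{\oplus k}$ is \'etale locally isomorphic to $\End(\bb{C}^{k})^{\oplus g}/\!\!/\GL_{k}$ at the origin.
\item (see \cite{Bo}) For $g,k\geq2$, this quotient is smooth at the origin only if $g=k=2$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem \ref{MainThm}(1)]
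Restricting to the support of $\alpha$, we may assume that $Q$ is acyclic. Each factor in Theorem \ref{SS}(1) is smooth and has nef tangent bundle, so we can treat the factors separately. If $c\geq2$ and $S^{c}Z$ is smooth, then $\dim Z\leq1$. A normal unirational projective variety $Z$ of dimension $\leq1$ is a point or $\bb{P}^{1}$, and then $S^{c}Z$ is a point or $\bb{P}^{c}$. We may therefore assume that $X$ contains a stable point, and choose a presentation as in Corollary \ref{Good}.

If $\alpha$ is indivisible, then we apply Proposition \ref{Indiv}. Otherwise, write $\alpha=k\beta$ with $\beta$ indivisible and $k\geq2$. By Lemma \ref{Div}, there is a semistable representation $V$ of dimension $\beta$. It is stable, because $\theta$ is generic. Hence $g=\dim\Ext^{1}(V,V)=1-\langle\beta,\beta\rangle$, and
$$\dim X=1-\langle\alpha,\alpha\rangle=1+k^{2}(g-1).$$
By Theorem \ref{SS}(2) and (3), either $g\leq1$ or $g=k=2$. In both cases $\dim X\leq5$.

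By \cite{DPS}, a projective manifold with nef tangent bundle has a finite \'etale cover whose Albanese map is a smooth fibration with Fano fibres. Since $X$ is unirational, it is simply connected, and so it is Fano. Theorem \ref{Five} shows that it is rational homogeneous.
\end{proof}

\section{Coulomb branch}

Let $Q$ have no loops, and let $\alpha$ be a positive root with $\alpha_{v}=1$ for some vertex $v$. Then $G\cong\prod_{i\neq v}\GL_{\alpha_{i}}$, and $(G,R)$ is a framed quiver gauge theory. Let $\mca{M}_{C}$ be its Coulomb branch \cite{BFN}. A generic $\theta$ defines a $\bb{G}_{m}$-action on $\mca{M}_{C}$. We denote by $\mca{M}_{C}^{\theta}$ the fixed point scheme, whose ideal is generated by the functions of nonzero weight. The following theorem, from a recent preprint, confirms for quivers a conjecture that originates in the work of Hikita \cite{Hik}. It is used only in this appendix.

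\begin{thm}[\cite{O}]\label{Hik}
The graded algebras $\bb{C}[\mca{M}_{C}^{\theta}]$ and $H^{\ast}(\mf{M}(\alpha,\theta),\bb{C})$ are isomorphic.
\end{thm}

Besson and Liang \cite{BL} show that a finite torus fixed point scheme of a conical symplectic singularity has palindromic Hilbert series if it is cut out by a regular sequence. They also decide when the fixed point scheme of a spherical affine Schubert variety for $\mathrm{SL}_{n}$ is locally cut out in this way. For quiver gauge theories, we can say exactly what palindromicity means on the dual side.

\begin{cor}
The following are equivalent.
\begin{enumerate}[(a)]
\item $\bb{C}[\mca{M}_{C}^{\theta}]$ is a complete intersection ring.
\item $\bb{C}[\mca{M}_{C}^{\theta}]$ is Gorenstein.
\item The Hilbert series of $\bb{C}[\mca{M}_{C}^{\theta}]$ is palindromic.
\item $\mf{M}(\alpha,\theta)$ is the cotangent bundle of a product of flag varieties of type A.
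\end{enumerate}
\end{cor}

\begin{proof}
The implications (a)$\Rightarrow$(b)$\Rightarrow$(c) hold for any connected graded Artinian algebra. By Theorems \ref{Hik} and \ref{CV}, (c) implies $\mult\alpha=1$, and Theorem \ref{QuivThm} then gives (d). The cohomology ring of a flag variety is a complete intersection by Borel's presentation, so (d) implies (a).
\end{proof}

\begin{thebibliography}{MOSWW}

\bibitem{AL}
J. Adriaenssens, L. Le Bruyn,
Local quivers and stable representations,
Comm. Algebra, 31 (2003), 1777--1797

\bibitem{BZ}
A. Berenstein, A. Zelevinsky,
When is the multiplicity of a weight equal to 1?,
Funct. Anal. Appl., 24 (1990), 259--269

\bibitem{BL}
M. Besson, S. Liang,
Derived enhancements of $T$-fixed subschemes,
arXiv:2608.24226

\bibitem{BB}
A. Bia{\l}ynicki-Birula,
Some theorems on actions of algebraic groups,
Ann. of Math., 98 (1973), 480--497

\bibitem{Bo}
R. Bocklandt,
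Smooth quiver representation spaces,
J. Algebra, 253 (2002), 296--313

\bibitem{BFN}
A. Braverman, M. Finkelberg, H. Nakajima,
Towards a mathematical definition of Coulomb branches of 3-dimensional $\mca{N}=4$ gauge theories, II,
Adv. Theor. Math. Phys., 22 (2018), 1071--1147

\bibitem{CP1}
F. Campana, T. Peternell,
Projective manifolds whose tangent bundles are numerically effective,
Math. Ann., 289 (1991), 169--187

\bibitem{CP2}
F. Campana, T. Peternell,
4-folds with numerically effective tangent bundles and second Betti numbers greater than one,
Manuscripta Math., 79 (1993), 225--238

\bibitem{CK}
C. Chindris, R. Kinser,
Decomposing moduli of representations of finite-dimensional algebras,
Math. Ann., 372 (2018), 555--580

\bibitem{CB}
W. Crawley-Boevey,
Geometry of the moment map for representations of quivers,
Compositio Math., 126 (2001), 257--293

\bibitem{CV}
W. Crawley-Boevey, M. Van den Bergh,
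Absolutely indecomposable representations and Kac--Moody Lie algebras (with an appendix by H. Nakajima),
Invent. Math., 155 (2004), 537--559

\bibitem{DPS}
J.-P. Demailly, T. Peternell, M. Schneider,
Compact complex manifolds with numerically effective tangent bundles,
J. Algebraic Geom., 3 (1994), 295--345

\bibitem{DW1}
H. Derksen, J. Weyman,
Semi-invariants of quivers and saturation for Littlewood--Richardson coefficients,
J. Amer. Math. Soc., 13 (2000), 467--479

\bibitem{DW2}
H. Derksen, J. Weyman,
The combinatorics of quiver representations,
Ann. Inst. Fourier, 61 (2011), 1061--1131

\bibitem{FRS}
H. Franzen, M. Reineke, S. Sabatini,
Fano quiver moduli,
Canad. Math. Bull., 64 (2021), 984--1000

\bibitem{FS}
O. Fujino, H. Sato,
Smooth projective toric varieties whose nontrivial nef line bundles are big,
Proc. Japan Acad. Ser. A, 85 (2009), 89--94

\bibitem{GL}
W. Geigle, H. Lenzing,
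Perpendicular categories with applications to representations and sheaves,
J. Algebra, 144 (1991), 273--343

\bibitem{Hik}
T. Hikita,
An algebro-geometric realization of the cohomology ring of Hilbert scheme of points in the affine plane,
Int. Math. Res. Not. (2017), 2538--2561

\bibitem{Hit}
N. Hitchin,
The self-duality equations on a Riemann surface,
Proc. London Math. Soc., 55 (1987), 59--126

\bibitem{Hu}
J. Hua,
Counting representations of quivers over finite fields,
J. Algebra, 226 (2000), 1011--1033

\bibitem{Hw}
J.-M. Hwang,
Rigidity of rational homogeneous spaces,
International Congress of Mathematicians, Vol. II, Eur. Math. Soc., 2006, 613--626

\bibitem{K1}
V. Kac,
Root systems, representations of quivers and invariant theory,
Lecture Notes in Math., 996 (1983), 74--108

\bibitem{K2}
V. Kac,
Infinite dimensional Lie algebras,
third edition, Cambridge University Press, 1990

\bibitem{Kan}
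A. Kanemitsu,
Fano 5-folds with nef tangent bundles,
Math. Res. Lett., 24 (2017), 1453--1475

\bibitem{Ki}
A. King,
Moduli of representations of finite-dimensional algebras,
Quart. J. Math., 45 (1994), 515--530

\bibitem{L}
Q. Li,
Smooth projective horospherical varieties with nef tangent bundles,
preprint

\bibitem{Ma}
A. Maffei,
A remark on quiver varieties and Weyl groups,
Ann. Sc. Norm. Super. Pisa Cl. Sci. (5), 1 (2002), 649--686

\bibitem{MN}
K. McGerty, T. Nevins,
Kirwan surjectivity for quiver varieties,
Invent. Math., 212 (2018), 161--187

\bibitem{Mo}
N. Mok,
On Fano manifolds with nef tangent bundles admitting 1-dimensional varieties of minimal rational tangents,
Trans. Amer. Math. Soc., 354 (2002), 2639--2658

\bibitem{MOSWW}
R. Mu\~noz, G. Occhetta, L. Sol\'a Conde, K. Watanabe, J. Wi\'sniewski,
A survey on the Campana--Peternell conjecture,
Rend. Istit. Mat. Univ. Trieste, 47 (2015), 127--185

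\bibitem{N}
H. Nakajima,
Instantons on ALE spaces, quiver varieties, and Kac--Moody algebras,
Duke Math. J., 76 (1994), 365--416

\bibitem{OSWW}
G. Occhetta, L. Sol\'a Conde, K. Watanabe, J. Wi\'sniewski,
Fano manifolds whose elementary contractions are smooth $\bb{P}^{1}$-fibrations: a geometric characterization of flag varieties,
Ann. Sc. Norm. Super. Pisa Cl. Sci. (5), 17 (2017), 573--607

\bibitem{O}
OpenAI,
The equivariant cohomological Hikita conjecture for arbitrary quivers,
preprint (2026), github.com/openai/math

\bibitem{P}
R. Pandharipande,
Convex rationally connected varieties,
Proc. Amer. Math. Soc., 141 (2013), 1539--1543

\bibitem{S1}
A. Schofield,
Semi-invariants of quivers,
J. London Math. Soc., 43 (1991), 385--395

\bibitem{S2}
A. Schofield,
General representations of quivers,
Proc. London Math. Soc., 65 (1992), 46--64

\bibitem{SV}
A. Schofield, M. Van den Bergh,
Semi-invariants of quivers for arbitrary dimension vectors,
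Indag. Math., 12 (2001), 125--138

\bibitem{SY}
Y. Sekiya, K. Yamaura,
Tilting theoretical approach to moduli spaces over preprojective algebras,
Algebr. Represent. Theory, 16 (2013), 1733--1786

\bibitem{W}
K. Watanabe,
Fano 5-folds with nef tangent bundles and Picard numbers greater than one,
Math. Z., 276 (2014), 39--49

\end{thebibliography}
\end{document}
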